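# A short proof of the feasibility theorem for three-user MIMO interference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresler, Cartwright and Tse, and independently Wang, Gou and Jafar, determined when linear interference alignment is feasible in the symmetric three-user MIMO channel. We prove their theorem, in both directions and for all parameters, by one short induction. The kernels of the three receivers' interference maps form a smaller three-user channel. By rank–nullity, alignment in the original channel is equivalent to an alignment problem in the smaller one. The proof is self-contained and uses no alignment paths.

## 1. The theorem and its earlier proofs

User indices are taken modulo 3. A *channel of size* $(m,n)$ is a family $H=(H_{ij})_{i\ne j}$ of six complex $n\times m$ matrices, where $H_{ij}$ maps transmitter $j$ to receiver $i$.

A statement holds for a *generic* channel if it holds on a nonempty Zariski-open set, or equivalently, outside the zero set of some nonzero polynomial in the entries. It then holds almost surely when the entries are independent and continuously distributed. Finitely many generic conditions can be imposed at once.

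As in [1], *alignment with $d$ streams per user is feasible* for a channel of size $(M,N)$ if there are $d$-dimensional subspaces $U_j\subseteq\mathbb C^M$ and $V_i\subseteq\mathbb C^N$ with
$$
H_{ij}U_j\perp V_i\qquad\text{for all } i\ne j .
$$
Replacing $H_{ij}$ by $H_{ji}^*$ exchanges transmitters and receivers, so we may assume $N\ge M$.

**Theorem 1** ([1, Theorem 1]). *Let $1\le M\le N$ and $d\ge0$ be integers. For a generic channel of size $(M,N)$, alignment with $d$ streams per user is feasible if and only if*
$$
(2r+1)d\le\max\bigl(rN,\,(r+1)M\bigr)\qquad\text{for all integers } r\ge0. \tag{1}
$$

### Previous work

The proof of Bresler, Cartwright and Tse [1] has three main parts.

1. The converse rests on a lemma that certain $rN\times(r+1)M$ block-bidiagonal matrices have full rank. The lemma is proved by specialization, rearrangement of rows and columns, and induction.
2. Achievability assembles the $U_j$ from *alignment paths*, which are kernel vectors of those matrices. In general this needs paths of two lengths and corrections for integer rounding.
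3. A further argument shows that the chosen vectors are linearly independent. In [1] it is written out only for $M+N=4d$.

The journal version [2] also uses the rank lemma and alignment paths. Wang, Gou and Jafar [3] obtained the theorem independently, using the closely related *subspace alignment chains*. Their converse is information-theoretic and also covers nonlinear schemes. That stronger statement is not part of Theorem 1 and is not reproved here.

Achievability for $M=N$ goes back to Cadambe and Jafar [4]. Amir, El-Keyi and Nafie [5] independently proved achievability in the critical case $M+N=4d$. Liu and Yang [6] treat cellular generalizations using genie trees and continued fractions. The proof in [1, 2] is the simplest earlier proof I know.

### What is new

The contribution is the proof. We allow the dimension of the interference spaces to be a free parameter. The problem then reduces to a smaller instance of itself, and this one reduction replaces all three parts above. Because the reduction is an equivalence, it gives necessity and sufficiency together.

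The kernel construction is classical. It is the reflection functor of Bernstein, Gelfand and Ponomarev [7], applied at all three receivers. Its effect on generic representations is studied in [8, 9], and its effect on subrepresentations in [10]. The numerical step $(M,N)\mapsto(2M-N,M)$ also appears inside the proof of the rank lemma in [1], for one special channel. Here the step is applied to the alignment problem itself. No result from these papers is assumed.

## 2. The reduction

An *$(a,b)$-solution* for a channel $H$ of size $(m,n)$ consists of *transmit spaces* $U_j\subseteq\mathbb C^m$ of dimension $a$ and *interference spaces* $W_i\subseteq\mathbb C^n$ of dimension $b$ such that
$$
H_{ij}U_j\subseteq W_i\qquad\text{for all } i\neq j .
$$

Suppose $m<n<2m$, and put $k=2m-n$. Given a channel $H$ of size $(m,n)$, group its six matrices by receiver. Given a channel $G$ of size $(k,m)$, group its six matrices by transmitter:
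$$
H_i=\begin{pmatrix}H_{i,i+1}&H_{i,i-1}\end{pmatrix}:\mathbb C^{2m}\to\mathbb C^n,
\qquad
G_i=\begin{pmatrix}G_{i+1,i}\\ G_{i-1,i}\end{pmatrix}:\mathbb C^k\to\mathbb C^{2m}.
$$
Call $G$ a *reduction* of $H$ if each $G_i$ is injective with image $\ker H_i$. The transmitters of $H$ will play the role of the receivers of $G$.

**Lemma.** *Let $m<n<2m$ and $k=2m-n$.*

**(i)** *Let $G$ be a reduction of $H$, and let $0\le b\le\min(n,2a)$. Then $H$ has an $(a,b)$-solution if and only if $G$ has a $(2a-b,\,a)$-solution.*

**(ii)** *Let $\Omega$ be a nonempty Zariski-open set of channels of size $(k,m)$. Then a generic channel of size $(m,n)$ has a reduction in $\Omega$.*

*Proof.* (i) Take any three $a$-dimensional subspaces $U_j\subseteq\mathbb C^m$, and put $E_i=U_{i+1}\times U_{i-1}\subseteq\mathbb C^{2m}$. The map $G_i$ identifies the preimage $G_i^{-1}(E_i)$ with $E_i\cap\ker H_i$. Rank–nullity therefore gives
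$$
\dim H_i(E_i)+\dim G_i^{-1}(E_i)=2a. \tag{2}
$$

The $U_j$ are the transmit spaces of an $(a,b)$-solution for $H$ exactly when $\dim H_i(E_i)\le b$ for all $i$.

They are the interference spaces of a $(2a-b,a)$-solution for $G$ exactly when $\dim G_i^{-1}(E_i)\ge 2a-b$ for all $i$. Indeed, a subspace $X\subseteq\mathbb C^k$ satisfies $G_{ji}X\subseteq U_j$ for both $j\ne i$ exactly when $X\subseteq G_i^{-1}(E_i)$.

By (2), these two conditions are the same.

(ii) Choose $G^0\in\Omega$ with every $G^0_i$ injective, and choose $k\times2m$ matrices $L_i$ with $L_iG_i^0=I_k$. Define a channel $G(H)$ by
$$
G(H)_i=\begin{pmatrix}H_i\\ L_i\end{pmatrix}^{-1}\begin{pmatrix}0\\ I_k\end{pmatrix}
$$
whenever the three $2m\times 2m$ inverses exist. In that case $\dim\ker H_i=k$, $H_iG(H)_i=0$ and $L_iG(H)_i=I_k$. So $G(H)$ is a reduction of $H$.

The entries of $G(H)$ are rational functions of $H$. Hence the set of $H$ for which $G(H)$ is defined and lies in $\Omega$ is Zariski-open. To see that it is nonempty, choose each $H_i$ to have kernel $\operatorname{im}G_i^0$. Since $L_i$ is injective on this kernel, the inverses exist, and $G(H)=G^0$. ∎

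## 3. The induction

Write $x^+=\max(x,0)$.

**Theorem 2.** *Let $1\le m\le n$ and $0\le a\le b\le n$ be integers. Consider the inequalities*
$$
a-r(b-a)\ \le\ \bigl(m-r(n-m)\bigr)^+ . \tag{$C_r$}
$$
*If $(C_r)$ holds for every integer $r\ge0$, then a generic channel of size $(m,n)$ has an $(a,b)$-solution. Otherwise a generic channel has none.*

*Proof.* We use induction on $n$. The inequality $(C_0)$ says $a\le m$. If it fails, there is plainly no solution. So assume $a\le m$.

**Case 1: $b\ge2a$.** All $(C_r)$ hold, because the left side is at most $0$ for $r\ge1$. Any $a$-dimensional transmit spaces give a solution, because the interference at each receiver spans at most $2a$ dimensions.

**Case 2: $b<2a$ and $n\ge2m$.** The inequality $(C_1)$ reads $2a-b\le0$, so it fails. Generically $H_1:\mathbb C^{2m}\to\mathbb C^n$ is injective. The interference at receiver 1 then always spans $2a>b$ dimensions, so there is no solution.

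**Case 3: $b<2a$ and $n=m$.** All $(C_r)$ hold, because $a-r(b-a)\le a\le m$. We use the eigenvector construction of [4]. Generically all $H_{ij}$ are invertible. Put $T_i=H_{i,i-1}^{-1}H_{i,i+1}$. A complex square matrix can be triangularized, so $T_2T_1T_3$ has an invariant subspace $U_1$ of dimension $a$. Set $U_2=T_3U_1$ and $U_3=T_1U_2$. Then also $U_1=T_2U_3$. These three equations say that $H_{i,i+1}U_{i+1}=H_{i,i-1}U_{i-1}$ for every $i$. So the interference at each receiver spans only $a\le b$ dimensions, and there is a solution.

**Case 4: $b<2a$ and $m<n<2m$.** Put
$$
(m',n';\,a',b')=(2m-n,\ m;\ 2a-b,\ a).
$$
Then $1\le m'\le n'<n$ and $0\le a'\le b'\le n'$, so the induction hypothesis applies to these parameters.

The differences are unchanged: $n'-m'=n-m$ and $b'-a'=b-a$. Also $m'=m-(n-m)$ and $a'=a-(b-a)$. Hence $(C_r)$ for the new parameters is exactly $(C_{r+1})$ for the old ones. The old $(C_0)$ holds by assumption, so the new parameters satisfy all the inequalities if and only if the old ones do.

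By induction, there is a nonempty Zariski-open set $\Omega$ of channels of size $(m',n')$ with the following property. If the inequalities hold, every member has an $(a',b')$-solution, and otherwise no member has one. By part (ii) of the Lemma, a generic $H$ has a reduction $G\in\Omega$. By part (i), $H$ has an $(a,b)$-solution if and only if $G$ has an $(a',b')$-solution. This completes the induction. ∎

**Proof of Theorem 1.** Suppose first that $N<2d$. Then (1) fails for large $r$, since its right side is at most $(r+1)N$. Alignment also fails: generically $H_{12}$ is injective, and the $d$-dimensional spaces $H_{12}U_2$ and $V_1$ cannot be orthogonal in $\mathbb C^N$.

Now let $N\ge2d$. Setting $W_i=V_i^\perp$ shows that alignment is feasible exactly when there is a $(d,N-d)$-solution. Apply Theorem 2 with $(m,n;a,b)=(M,N;d,N-d)$. The inequality $(C_r)$ becomes
$$
(2r+1)d-rN\le\bigl((r+1)M-rN\bigr)^+ .
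$$
Adding $rN$ to both sides gives (1). ∎

## 4. Remarks

These remarks are not needed for the proof.

**Meaning of the inequalities.** Each reduction removes $N-M$ transmit antennas and $N-2d$ streams. The $r$-th inequality in (1) says that after $r$ reductions, the remaining streams must fit into the remaining antennas.

For example, $(M,N,d)=(7,9,4)$ gives
$$
(7,9;4,5)\to(5,7;3,4)\to(3,5;2,3)\to(1,3;1,2),
$$
which is feasible by Case 1. The triple $(8,12,5)$ passes the equation count $M+N\ge4d$. However, it gives $(8,12;5,7)\to(4,8;3,5)$, which is infeasible by Case 2.

**Direct links.** Decoding also requires that $H_{ii}U_i$ project isomorphically onto $V_i$, where $H_{ii}$ is the direct channel. As noted in [1], this is automatic. The spaces $U_i$ and $V_i$ are chosen from the cross channels alone. Once they are fixed, the requirement is that a $d\times d$ determinant be nonzero. That determinant is a nonzero polynomial in $H_{ii}$, so the requirement holds almost surely.

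**A construction for every channel.** If $N>M$ and (1) holds, the proof constructs a $(d,N-d)$-solution for *every* channel, over *any* field. Only Cases 1 and 4 occur, because the reduction preserves both the inequalities and the difference $n-m>0$.

In Case 4 we always have $\dim\ker H_i\ge k$, so we may take the columns of $G_i$ to be any $k$ independent vectors in $\ker H_i$. Then (2) holds with $\le$ in place of $=$, which is the direction that sufficiency needs. Solve the problem for $G$ recursively, and use its interference spaces as the transmit spaces for $H$. The recursion takes fewer than $M/(N-M)$ reductions.
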